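\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\oraj}{oraj}
\DeclareMathOperator{\sraj}{sraj}
\DeclareMathOperator{\code}{rajcode}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\dv}{div}
\newcommand{\G}{\mathfrak G}
\newcommand{\GO}{\mathfrak G^{\mathrm O}}
\newcommand{\GS}{\mathfrak G^{\mathrm{Sp}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
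\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\title[Regularity of symmetric matrix Schubert varieties]{Castelnuovo--Mumford regularity of symmetric and skew-symmetric matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetric and skew-symmetric matrix Schubert varieties are closures of Borel orbits of bilinear forms. Their $K$-polynomials are the orthogonal and symplectic Grothendieck polynomials. Chou recently determined the Castelnuovo--Mumford regularity and the degree of the $K$-polynomial in the skew-symmetric case. We extend both formulas to all symmetric matrix Schubert varieties, including those that are not Cohen--Macaulay. We also show that these varieties have Du Bois singularities, compute their depth, and give a formula for the orthogonal Grothendieck polynomial of an arbitrary involution.
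\end{abstract}

\maketitle

\section{Introduction}

The orbits of the orthogonal group on the complete flag variety are indexed by involutions, and the orbits of the symplectic group by fixed-point-free involutions. Their closures have affine models, the symmetric and skew-symmetric matrix Schubert varieties $X_z$ and $X_z^{\mathrm{SS}}$, which are cut out by northwest rank conditions. The $K$-polynomials of these models are the orthogonal and symplectic Grothendieck polynomials $\GO_z$ and $\GS_z$ \cite{MP20}.

Pechenik, Speyer, and Weigandt \cite{PSW} computed the Castelnuovo--Mumford regularity of ordinary matrix Schubert varieties. After partial results of Pechenik and St.~Denis \cite{PS}, Chou \cite{Chou} settled the skew-symmetric case. He introduced a statistic $\sraj$ and proved that
\begin{equation}\label{eq:chou}
\deg\GS_z=2\sraj(z),\qquad \reg(X_z^{\mathrm{SS}})=\sraj(z)-\operatorname{codim}X_z^{\mathrm{SS}}.
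\end{equation}
These works start from a combinatorial formula for the $K$-polynomial and use the Cohen--Macaulay property to convert its degree into regularity. Both steps break down for symmetric matrices. The variety $X_z$ need not be normal or Cohen--Macaulay \cite[\S7.2]{Pin}. Moreover, the formulas for $\GO_z$ known to us, from \cite{MP20} to the recent work of Marberg, Morales, and Yu \cite{MMY}, require $z$ to be vexillary.

We extend \eqref{eq:chou} to every involution. A \emph{signed involution} $\gamma=(y,\epsilon)$ is an involution $y\in S_n$ with a sign on each fixed point. In Section~\ref{s:signed} we attach to $\gamma$ a number $\oraj(\gamma)$, computed by a greedy labeling of the cycles of $y$. We also attach a Bruhat order ideal $J(\gamma)$ of involutions, given by explicit inequalities. Let $\ell(z)=\operatorname{codim}X_z$. For $z\in J(\gamma)$, set
\[
b_d(z,\gamma)=\dim\widetilde H^{d-1}\bigl(\{x\in J(\gamma):x>z\};\QQ\bigr),
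\qquad
c(z,\gamma)=\sum_{x\in J(\gamma),\ x\ge z}(-1)^{\ell(y)-\ell(x)}.
\]
The cohomology of a poset is that of its order complex, and $\widetilde H^{-1}(\varnothing)=\QQ$. Both numbers are defined to be zero if $z\notin J(\gamma)$.

\begin{thm}\label{t:main}
For every involution $z\in S_n$,
\begin{align*}
\reg(X_z)&=\max\{\oraj(\gamma)-d: b_d(z,\gamma)\ne0\}-\ell(z),\\
\deg\GO_z&=2\max\{\oraj(\gamma):c(z,\gamma)\ne0\}.
\end{align*}
\end{thm}

Theorem~\ref{t:main} comes from a description of all the Ext modules of $\CC[X_z]$, in the spirit of Hochster's formula for Stanley--Reisner rings. Let $R$ be the ring of polynomial functions on symmetric matrices and $\omega_R$ its canonical module. Each $\gamma=(y,\epsilon)$ has a rank one $\CC[X_y]$-module $\Omega_\gamma$ (Definition~\ref{d:omega}). It also has a polynomial $\G_\gamma$, obtained from an explicit product by divided differences (Definition~\ref{d:G}).

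\begin{thm}\label{t:ext}
For every involution $z\in S_n$, the module $\Ext_R^{\ell(z)+d}(\CC[X_z],\omega_R)$ has a finite multigraded filtration whose quotients are the $\Omega_\gamma$, each occurring $b_d(z,\gamma)$ times. Consequently,
\[
\GO_z=\sum_\gamma c(z,\gamma)\,\G_\gamma,
\]
and the depth of $\CC[X_z]$ is $\dim X_z-\max\{d:b_d(z,\gamma)\neq0\text{ for some }\gamma\}$.
\end{thm}

The geometric input that replaces the Cohen--Macaulay property is the following.

\begin{thm}\label{t:DB}
Every symmetric matrix Schubert variety has Du Bois singularities. In particular, it is seminormal.
\end{thm}

For normal varieties only one term survives, and no poset cohomology is needed. Let $\bar z$ be $z$ with the signs $+,-,+,\dots$ on its fixed points from left to right, and put $\oraj(z)=\oraj(\bar z)$.

\begin{thm}\label{t:normal}
If $X_z$ is normal, then it has rational singularities, and
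\[
\deg\GO_z=2\oraj(z),\qquad \reg(X_z)=\oraj(z)-\ell(z).
\]
The variety $X_z$ is normal whenever $z$ has no two cycles $(b,c)$, $(b',c')$ with $b<c<b'<c'$. This includes all vexillary $z$.
\end{thm}

Theorems~\ref{t:main} and~\ref{t:ext} also hold for skew-symmetric matrices, where they reduce to a single term. This gives a short new proof of \eqref{eq:chou}; see Corollary~\ref{c:skew}.

Section~\ref{s:back} collects the results we quote, and Section~\ref{s:signed} contains the combinatorial definitions. Theorem~\ref{t:DB} is proved in Section~\ref{s:DB}. Section~\ref{s:omega} studies the modules $\Omega_\gamma$ and treats the skew-symmetric case. Theorems~\ref{t:main} and~\ref{t:ext} are proved in Section~\ref{s:lc}, and Theorem~\ref{t:normal} in Section~\ref{s:normal}.

\section{Background}\label{s:back}

\subsection*{Involutions}
Write the cycles of an involution $y\in S_n$ as pairs $(b,c)$ with $b\le c=y(b)$. If $b<c$, the cycle is an \emph{arc} with \emph{opener} $b$ and \emph{closer} $c$. Order the cycles by
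\[
(b,c)\prec(b',c')\iff b<b'\text{ and }c<c'.
\]
Two arcs $(b,c)\prec(b',c')$ are \emph{crossing} if $b'<c$ and \emph{disjoint} otherwise. Incomparable arcs are \emph{nested}.

Let $r_{ij}(y)=|\{h\le i:y(h)\le j\}|$. Then $i-r_{ii}(y)$ counts the arcs \emph{over} $i$, meaning those with $b\le i<c$. In Bruhat order, $x\le y$ means that $r_{ij}(x)\ge r_{ij}(y)$ for all $i,j$. Let $\ell(y)$ be half the sum of the number of inversions and the number of arcs of $y$. Incitti \cite{Inc} proved that Bruhat order on involutions is graded by $\ell$, Eulerian, and EL-shellable. By \cite{Bj}, each poset $\{x:x>z\}$ is therefore the face poset of a regular CW complex, in which $x$ has dimension $\ell(x)-\ell(z)-1$.

We call $i$ an \emph{ascent} of $y$ if $y(i)<y(i+1)$ and $i,i+1$ are not both fixed. In this case $y^+=s_iys_i$ has $\ell(y^+)=\ell(y)+1$. If $y$ has no ascent, then $y(i)-i$ is weakly decreasing, and $y$ is one of the involutions
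\[
y_k=(1,n)(2,n-1)\cdots(k,n+1-k),\qquad 0\le k\le n/2.
\]

\subsection*{Symmetric and skew-symmetric matrix Schubert varieties}
We work over $\CC$. Let $V$ be the space of symmetric $n\times n$ matrices, with coordinates $u_{ij}=u_{ji}$. Put $R=\CC[V]$ and $N=\dim V$. Let $\Delta_j$ be the $j$th leading principal minor and $V^\circ=\{\Delta_n\ne0\}$.

The lower triangular group $B$ acts by $g\cdot A=gAg^{\mathsf T}$. Its orbits in $V^\circ$ are the orbits $O_z$ of the permutation matrices of involutions. They are affine, since $B$ is solvable. The closure $X_z$ of $O_z$ in $V$ consists of the matrices whose northwest $i\times j$ corner has rank at most $r_{ij}(z)$ for all $i,j$. It has codimension $\ell(z)$, and it contains $O_y$ exactly when $y\ge z$ \cite{RS,BC}.

Let $P_i=B\cup Bs_iB$. If $i$ is an ascent of $y$, then by \cite{RS} the proper map
\begin{equation}\label{eq:step}
P_i\times^BX_{y^+}\longrightarrow X_y
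\end{equation}
restricts to an isomorphism from $Bs_iB\times^BO_{y^+}\cong\mathbb A^1\times O_{y^+}$ onto $O_y$.

The variety $X_{y_k}$ is the linear space defined by $u_{ij}=0$ for $i\le k$ and $i\le j\le n-i$. Let $\Delta'_1,\dots,\Delta'_{n-2k}$ be the leading principal minors of its central block, on the indices $k+1,\dots,n-k$. By Gaussian elimination, $O_{y_k}$ is the locus where these minors and the entries $u_{i,n+1-i}$ with $i\le k$ are nonzero.

In the \emph{skew case}, $n$ is even, $V$ consists of skew-symmetric matrices, involutions are fixed-point-free, and $\ell$ denotes codimension in $V$. The statements of this subsection remain true, with $k=n/2$. We are in the symmetric case unless we say otherwise.

\subsection*{Castelnuovo--Mumford regularity}
The diagonal torus acts on functions and forms by pullback, so $u_{ij}$ has weight $e_i+e_j$. An element of weight $\chi\in\ZZ^n$ has standard degree $|\chi|/2$, where $|\chi|=\sum\chi_i$. The module $\omega_R$ of top forms is free on a generator of weight $(\kappa,\dots,\kappa)$. Here $\kappa=n+1$ in the symmetric case and $\kappa=n-1$ in the skew case, so that $N=n\kappa/2$.

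Put $E_z^p=\Ext^p_R(\CC[X_z],\omega_R)$, and let $\operatorname{indeg}$ denote the least standard degree of a nonzero element. Local duality gives
\begin{equation}\label{eq:reg}
\reg(X_z)=\max\{N-p-\operatorname{indeg}E_z^p: E_z^p\ne0\}.
\end{equation}

We use the variables $a_i=1-x_i$, and let $\Pi=\prod(1-a_ia_j)$, the product being over the coordinates of $V$. The polynomial $\GO_z$ is defined by $\Hilb(\CC[X_z];\mathbf a)=\GO_z/\Pi$, and $\GS_z$ is defined in the same way in the skew case. For a polynomial $f(\mathbf a)$, set
\[
f^*=(a_1\cdots a_n)^\kappa f(a_1^{-1},\dots,a_n^{-1})/\Pi.
\]
Dualizing a free resolution gives
\begin{equation}\label{eq:K}
\sum_p(-1)^p\Hilb(E_z^p;\mathbf a)=(\GO_z)^*,
\end{equation}
and likewise for $\GS_z$.

\subsection*{Du Bois singularities and Hodge modules}
We abbreviate log canonical to lc. The following two results are all that we need about Du Bois singularities, apart from the fact that they are seminormal.

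\begin{thm}[{\cite[Theorem 1.5]{KK}}]\label{t:KK}
Let $f:Y\to Y'$ be a proper surjective morphism of normal varieties with connected fibers. Let $\Theta$ be an effective $\QQ$-divisor such that $(Y,\Theta)$ is lc and $K_Y+\Theta\sim_{\QQ,f}0$. Then the image of any union of lc centers of $(Y,\Theta)$ is Du Bois.
\end{thm}

We use Saito's mixed Hodge modules \cite{Sai90}, as filtered left $\mathcal D$-modules. Morphisms are strict for the Hodge and weight filtrations, so $F_0$ and $\operatorname{gr}^W_m$ are exact functors. Pure modules form a semisimple category. Tate twists satisfy $F_p(\cM(m))=F_{p-m}\cM$. If $\cM$ is supported in $\{h=0\}$, then $hF_p\cM\subseteq F_{p-1}\cM$. For $X$ closed in a smooth variety, the local cohomology sheaf $\cH^p_X(\cO)$ is a mixed Hodge module with $F_{-1}=0$.

\begin{thm}[{\cite[Theorems A and C]{MuP}}]\label{t:MuP}
If $X$ is a reduced Du Bois subscheme of a smooth variety, then the natural map $\mathcal Ext^p(\cO_X,\cO)\to\cH^p_X(\cO)$ is injective with image $F_0\cH^p_X(\cO)$.
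\end{thm}

\section{Signed involutions and the orthogonal Rajchgot index}\label{s:signed}

This section defines $J(\gamma)$, $\oraj(\gamma)$, and $\G_\gamma$. For a signed involution $\gamma=(y,\epsilon)$, let $\sigma_i(\gamma)$ be the sum of the signs $\epsilon(f)=\pm1$ over the fixed points $f\le i$. When we conjugate $\gamma$ by $s_i$, signs travel with their fixed points. If $i$ is an ascent of $y$, we write $\gamma^+=s_i\gamma s_i$.

\begin{defn}\label{d:J}
Let $J(\gamma)$ be the set of involutions $x\le y$ such that
\[
r_{ii}(x)-r_{ii}(y)\ge\max\{\sigma_i(\gamma)-1,\,-\sigma_i(\gamma)\}\qquad\text{for }1\le i\le n.
\]
\end{defn}

This is a lower order ideal, because the ranks $r_{ii}(x)$ weakly increase as $x$ decreases.

\begin{defn}\label{d:adm}
For a word $\mu\in\ZZ_{\ge0}^n$, the \emph{level} of a cycle $(b,c)$ is $\lev(b,c)=(\mu_b+\mu_c)/2$. The word is \emph{admissible} for $\gamma$ if
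\begin{enumerate}
\item $\mu_c=\mu_b+1$ for each arc $(b,c)$, and $(-1)^{n-\mu_f}=\epsilon(f)$ for each fixed point $f$;
\item $\lev(e)\ge\lev(e')$ whenever $e\prec e'$, with strict inequality unless both are fixed points.
\end{enumerate}
In the skew case, a word is admissible for $y$ if each arc $e=(b,c)$ has $\mu_b=m(e)$ and $\mu_c=m(e)-1$ for an integer $m(e)\ge0$, subject to the following. For $e\prec e'$, the difference $m(e)-m(e')$ is at least $1$ if the arcs cross, and at least $2$ if they are disjoint.
\end{defn}

There is a coordinatewise smallest admissible word $\mu(\gamma)$. To find it, visit the cycles in decreasing order of $b$ and give each the least value allowed. These values play the role of the increasing subsequence lengths in \cite{PSW} and the level sequences in \cite{Chou}.

\begin{defn}
Let $\code(\gamma)$ be the vector with entries $\kappa-i-\mu_i(\gamma)$. The \emph{orthogonal Rajchgot index} is
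\[
\oraj(\gamma)=\tfrac12|\code(\gamma)|=\tfrac12\left(\tbinom{n+1}2-|\mu(\gamma)|\right).
\]
\end{defn}

\begin{exa}\label{e:2143}
For $z=(1,2)(3,4)$, we have $\mu(\bar z)=(1,2,0,1)$ and $\oraj(z)=3$. Let $\gamma$ have the arc $(1,4)$ and the signs $-,+$ at $2,3$. Then $\mu(\gamma)=(0,1,0,1)$ and $\oraj(\gamma)=4$. The ideal $J(\gamma)$ consists of the identity, $(1,2)$, $(3,4)$, and $z$.
\end{exa}

\begin{lem}\label{l:rec}
Let $i$ be an ascent of $y$. A word $\mu$ is admissible for $\gamma$ if and only if $\mu_i>\mu_{i+1}$ and $s_i\mu$ is admissible for $\gamma^+$. The same holds in the skew case.
\end{lem}

\begin{proof}
Let $e\prec e'$ be the cycles containing $i$ and $i+1$. Conjugation changes the relative position of this pair only.

Suppose that $i$ is a closer and $i+1$ an opener. Then two disjoint arcs become crossing. In the symmetric case their condition is unchanged, and it implies $\mu_i>\mu_{i+1}$. In the skew case, $\mu_i>\mu_{i+1}$ is the stronger condition $m(e)-m(e')\ge2$.

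Otherwise $(i,i+1)$ has type (opener, opener), (closer, closer), (fixed, opener), or (closer, fixed). The cycles become incomparable, and in each case the condition that is lost is equivalent to $\mu_i>\mu_{i+1}$.
\end{proof}

The next lemma will rule out cancellation in top degree. Chou proved the analogous injectivity of the Rajchgot code in the skew case.

\begin{lem}\label{l:inj}
A word is admissible for at most one signed involution. In particular, $\gamma\mapsto\code(\gamma)$ is injective.
\end{lem}

\begin{proof}
By condition (2), the positions with a given value $v$ consist, from left to right, of openers, then fixed points, then closers. Also, arcs of equal level are nested. It therefore suffices to recover the number $o_v$ of openers of each value $v$, since the signs are determined by parity.

We induct on $v$, with $o_{-1}=0$. Discard the last $o_{v-1}$ positions of value $v$, and let $p_1<p_2<\cdots$ be the remaining ones. If $j\le o_v$, then $p_j$ is followed by all $o_v$ closers of value $v+1$. If $j>o_v$, then $p_j$ is fixed, so by (2) every later position of value $v+1$ is a closer. Hence $j\le o_v$ exactly when $p_j$ is followed by at least $j$ letters $v+1$.
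\end{proof}

\begin{defn}\label{d:G}
Suppose that $y=y_k$, with signs $\epsilon_1,\dots,\epsilon_r$ from left to right, where $r=n-2k$. Put $\epsilon_{r+1}=(-1)^r$ and $S=\{j\le r:\epsilon_j=\epsilon_{j+1}\}$, and define
\[
\G_\gamma=\prod_{i=1}^k\prod_{j=i}^{n-i}(1-a_ia_j)\cdot\prod_{j\in S}a_{k+1}\cdots a_{k+j}.
\]
If instead $y$ has an ascent $i$, define $\G_\gamma=\overline\partial_i\G_{\gamma^+}$, where
\[
\overline\partial_if=\frac{a_{i+1}f-a_i\,s_if}{a_{i+1}-a_i}.
\]
In the skew case, omit the factors with $j=i$ from the first product.
\end{defn}

Proposition~\ref{p:omega} will show that $\G_\gamma$ does not depend on the choice of ascents.

\section{Du Bois singularities}\label{s:DB}

Here we prove Theorem~\ref{t:DB}. We realize the linear space $X_{y_k}$ as an lc center and transport this structure along a Bott--Samelson variety. The strategy is modeled on the induction of Frobenius splittings, as in \cite[Chapter 4]{BK} and \cite{HT}.

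\begin{lem}\label{l:int}
Let $\lambda_1,\dots,\lambda_n\ge0$ satisfy $\lambda_i+\dots+\lambda_j<(j-i+2)/2$ for all $i\le j$. Then $\phi=\prod_j|\Delta_j|^{-2\lambda_j}$ is locally integrable on $V$.
\end{lem}

\begin{proof}
Fix $A\in V$. Let $c$ be the position of the first nonzero entry in its first row, with $c=n+1$ if that row is zero. We induct on $n$, and then on $c$. If $c=1$, use the first row and the Schur complement $A'$ of $u_{11}$ as coordinates. Then $\Delta_j=u_{11}\Delta_{j-1}(A')$, and induction on $n$ applies.

Suppose that $2\le c\le n$. The group $U$ that adds multiples of the first row and column to the others preserves $\phi$. Using $U$, we may assume that $A$ lies in
\[
\Sigma=\{u_{cj}=0\text{ for all }j\ne1\}.
\]
The map $U\times\Sigma\to V$ is a local isomorphism at $(1,A)$, because its derivative in the coordinates $u_{cj}$ is triangular with diagonal entries $u_{1c}$ or $2u_{1c}$. So near $A$, local integrability on $V$ and on $\Sigma$ are equivalent. If $c=n+1$, take $\Sigma=V$.

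On $\Sigma$, scale $u_{11}$ by $\tau^2$ and $u_{12},\dots,u_{1,c-1}$ by $\tau$. This multiplies Lebesgue measure by $|\tau|^{2c}$, and multiplies $\Delta_j$ by $\tau^2$ for $j<c$. It fixes $\Delta_j$ for $j\ge c$, as one sees by expanding along row and column $c$.

Up to measure zero, a neighborhood of $A$ in $\Sigma$ is the union of the dilates by $\tau=2^{-m}$, $m\ge0$, of a compact shell on which $(u_{11},\dots,u_{1,c-1})\neq0$. The integral over this shell is finite by induction on $c$. The integrals over its dilates form a geometric series, which converges because $4(\lambda_1+\dots+\lambda_{c-1})<2c$.
\end{proof}

\begin{lem}\label{l:center}
For $1\le k\le n/2$, let $D=\frac12\dv\Delta_k+\frac12\sum_{j=1}^n\dv\Delta_j$. Then $(V,D)$ is lc, and $X_{y_k}$ is an lc center.
\end{lem}

\begin{proof}
Lemma~\ref{l:int} applies to the coefficients of $\alpha D$ for all $0<\alpha<1$. Hence $(V,D)$ is lc.

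Choose integers $\theta_1>\dots>\theta_k>0$. Put $\theta_{n+1-i}=-\theta_i$ for $i\le k$, and let the remaining $\theta_i$ be zero. The monomial valuation $v(u_{ij})=\max\{\theta_i+\theta_j,0\}$ has center $X_{y_k}$. Its log discrepancy over $V$ is
\[
\sum_{i\le j}v(u_{ij})=\sum_{i=1}^k\sum_{j=i}^{n-i}(\theta_i+\theta_j)=\sum_{i=1}^k(n+2-2i)\theta_i.
\]
Every term of $\Delta_j$ has valuation at least $2(\theta_1+\dots+\theta_j)$. Therefore
\[
v(D)\ge\sum_{i=1}^k\theta_i+\sum_{i=1}^n(n+1-i)\theta_i=\sum_{i=1}^k(n+2-2i)\theta_i.
\]
The log discrepancy of $v$ for $(V,D)$ is thus at most zero. Since the pair is lc, it equals zero.
\end{proof}

We prove Theorem~\ref{t:DB} together with a statement about a double cover, which is used in Lemma~\ref{l:det}.

\begin{prop}\label{p:DB}
If $z$ is not the identity, then $X_z$ and
\[
\widetilde X_z=\{(A,t)\in X_z\times\mathbb A^1:t^2=\Delta_n(A)\}
\]
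are reduced and Du Bois.
\end{prop}

\begin{proof}
Choose successive ascents $i_1,\dots,i_d$ leading from $z$ to some $y_k$; here $k\ge1$. For a $B$-stable subvariety or divisor $Y$ of $V$, write
\[
[Y]=P_{i_1}\times^B\cdots\times^BP_{i_d}\times^BY.
\]
Then $[V]\cong Z\times V$, where $Z$ is the Bott--Samelson variety of the word and the projection to $V$ is the action map. By \eqref{eq:step}, this projection maps $[X_{y_k}]$ birationally onto $X_z$. Comparing dimensions shows that the word is reduced.

Let $\partial$ be the simple normal crossing boundary of $Z$. For $j<n$, let $H_j$ be the pullback to $Z$ of the $j$th Pl\"ucker class, and put $H_n=0$. By \cite[Proposition 2.2.2]{BK},
\[
K_Z\sim-\partial-\sum_jH_j.
\]
The extremal Pl\"ucker coordinate is a section of $H_k$ with no zeros outside $\partial$. Its order along each component of $\partial$ is the pairing of the $k$th fundamental weight with a positive coroot \cite{Dem}. In type A this pairing is $0$ or $1$. Thus $H_k\sim\partial'$ for some divisor $0\le\partial'\le\partial$. We use the same symbols for the pullbacks to $Z\times V$.

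The divisor $[\dv\Delta_j]$ has equation $\Delta_j(g^{-1}\cdot A)=0$. By the Cauchy--Binet formula, this is quadratic in the maximal minors of the first $j$ rows of $g^{-1}$. Hence $[\dv\Delta_j]\sim2H_j$, and the effective divisor
\[
\Theta=[D]+\partial-\partial'
\]
satisfies $K_{Z\times V}+\Theta\sim_\QQ0$. Locally over $Z$, the pair $([V],\Theta)$ is the product of $(Z,\partial-\partial')$ and $(V,D)$. By Lemma~\ref{l:center}, it is lc and has $[X_{y_k}]$ as an lc center. Theorem~\ref{t:KK}, applied to $Z\times V\to V$, shows that $X_z$ is Du Bois.

The hypersurface $\widetilde V=\{t^2=\Delta_n\}$ is normal, since $\Delta_n$ is squarefree. Give $Z\times\widetilde V$ the boundary obtained by pulling back the effective divisor $\Theta-\frac12[\dv\Delta_n]$. By the Hurwitz formula, the log canonical divisor of this pair is the pullback of $K_{Z\times V}+\Theta$. So the pair is lc, and the preimage of $[X_{y_k}]$ is a union of lc centers \cite[Proposition 5.20 and its proof]{KM}. By Theorem~\ref{t:KK}, the reduction of $\widetilde X_z$ is Du Bois. Finally, $\widetilde X_z$ is reduced because it is finite, flat, and generically \'etale over the integral scheme $X_z$.
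\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:DB}]
If $z$ is the identity, then $X_z=V$ is smooth. Otherwise apply Proposition~\ref{p:DB}.
\end{proof}

\section{Twisted canonical modules}\label{s:omega}

We now define $\Omega_\gamma$ and find its initial degree by listing its $B$-eigenvectors. Everything in this section also applies in the skew case, where there are no signs.

The stabilizer $B_y$ of the permutation matrix $y$ has component group $\{\pm1\}^{\operatorname{Fix}(y)}$. This is the Galois group of $\widetilde O_y=B/B_y^\circ$ over $O_y$. Let $L_\gamma$ be the character that sends the generator at the $j$th fixed point $f$ to $(-1)^{j-1}\epsilon(f)$. Signed involutions then index the irreducible $B$-equivariant local systems on the orbits in $V^\circ$, and $\bar y$ indexes the trivial local system on $O_y$.

\begin{defn}\label{d:omega}
Choose a smooth variety $Y$, projective over $X_y$, that contains $\widetilde O_y$ as a dense open subset. We take $Y$ equivariant for $B$ and the Galois group. Let $\Omega_\gamma$ be the $L_\gamma$-isotypic part of $H^0(Y,\omega_Y)$.
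\end{defn}

Equivalently, $\Omega_\gamma$ consists of the algebraic top forms on $\widetilde O_y$ of type $L_\gamma$ that are square-integrable over every compact subset of $V$. In particular, it does not depend on $Y$.

\begin{prop}\label{p:omega}
Let $\gamma=(y,\epsilon)$.
\begin{enumerate}
\item The module $\Omega_\gamma$ has a $B$-eigenvector of weight $\chi$ if and only if the word $\mu=(\chi_i-i)_{i}$ is admissible for $\gamma$.
\item $\Hilb(\Omega_\gamma;\mathbf a)=(-1)^{\ell(y)}\G_\gamma^*$.
\end{enumerate}
\end{prop}

\begin{proof}
We use descending induction on $\ell(y)$.

\smallskip\noindent\emph{Case 1: $y=y_k$.}
Use the notation of Definition~\ref{d:G}, and let $\mathrm{vol}$ be the coordinate volume form of the linear space $X_{y_k}$. The Galois generator at $k+j$ negates $(\Delta'_h)^{1/2}$ exactly when $h\ge j$. Hence
\[
\eta_0=\mathrm{vol}\cdot\prod_{j\in S}(\Delta'_j)^{-1/2}
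\]
has type $L_\gamma$. It is locally square-integrable by Lemma~\ref{l:int}, applied to the central block with all $\lambda_j\le1/2$. If $h$ is a rational function with a pole along a divisor, then $h\eta_0$ is not locally square-integrable. So $\Omega_\gamma$ is free over $\CC[X_{y_k}]$ with generator $\eta_0$, which gives (2).

Up to scalars, the eigenvectors are
\[
\mathrm{vol}\cdot\prod_{i\le k}u_{i,n+1-i}^{\,l_i}\prod_{j\le r}(\Delta'_j)^{m_j/2},
\]
where $l_i\ge0$, $m_j\ge-1$, and $m_j$ is odd exactly when $j\in S$. Counting coordinates, we find
\[
\mu_i=l_i,\qquad \mu_{n+1-i}=l_i+1,\qquad \mu_{k+j}=\sum_{h=j}^r(1+m_h).
\]
In the skew case the middle formula becomes $\mu_{n+1-i}=l_i-1$. The only comparable cycles of $y_k$ are pairs of fixed points, so these are exactly the admissible words.

\smallskip\noindent\emph{Case 2: $y$ has an ascent $i$.}
Let $Y^+$ be a model for $y^+$. By \eqref{eq:step}, we may take $Y=P_i\times^BY^+$. In it, $\widetilde O_y=\mathbb A^1\times\widetilde O_{y^+}$, and the characters $L_\gamma$ and $L_{\gamma^+}$ correspond. Let $\xi$ be the coordinate on $\mathbb A^1$; it has weight $e_{i+1}-e_i$.

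A top form on a homogeneous space of $B$ is an eigenvector exactly when it vanishes nowhere, since every unit on $B$ is a multiple of a character. So the eigenforms on $\widetilde O_y$ are the forms $d\xi\wedge\eta$, where $\eta$ is an eigenform on $\widetilde O_{y^+}$. If $\eta$ has weight $\chi^+$, then $d\xi\wedge\eta$ has weight $s_i\chi^++e_{i+1}-e_i$. In terms of words, $\mu=s_i\mu^+$.

The form $d\xi\wedge\eta$ is regular on $\mathbb A^1\times Y^+$ exactly when $\eta\in\Omega_{\gamma^+}$. To examine the fiber at infinity, put $\zeta=\xi^{-1}$ and use the identity
\[
\begin{pmatrix}1&0\\ \xi&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}
=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}\begin{pmatrix}-\zeta&0\\1&\zeta^{-1}\end{pmatrix}
\]
in rows and columns $i,i+1$. In the second chart the form becomes
\[
\pm\zeta^{\chi^+_{i+1}-\chi^+_i-2}\,d\zeta\wedge\eta=\pm\zeta^{\mu_i-\mu_{i+1}-1}\,d\zeta\wedge\eta.
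\]
Part (1) now follows from Lemma~\ref{l:rec}.

For (2), consider the homogeneous bundle on $P_i/B$ with fiber $\Omega_{\gamma^+}$, twisted by $\omega_{P_i/B}$. Its space of sections is $\Omega_\gamma$. Its first cohomology embeds in $H^1(Y,\omega_Y)$, which is zero by Grauert--Riemenschneider vanishing. In each degree the bundle is filtered by line bundles, and a weight $\chi$ of the fiber contributes
\[
\frac{a_{i+1}\mathbf a^{s_i\chi}-a_i\mathbf a^\chi}{a_i-a_{i+1}}
\]
to the Euler characteristic. This operator commutes with multiplication by symmetric functions, and it becomes $-\overline\partial_i$ when the variables are inverted. This proves (2).
\end{proof}

\begin{cor}\label{c:indeg}
We have $\operatorname{indeg}\Omega_\gamma=N-\frac12|\code(\gamma)|$ and $\deg\G_\gamma=|\code(\gamma)|$. In lexicographic order with $x_1<\dots<x_n$, the top-degree component of $\G_\gamma$ has leading monomial $\mathbf x^{\code(\gamma)}$.
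\end{cor}

\begin{proof}
The lowest graded piece of $\Omega_\gamma$ is a finite-dimensional $B$-module. Root operators of $B$ change weights by $e_i-e_j$ with $i<j$. So its smallest weight in the given order is the weight of an eigenvector. By Proposition~\ref{p:omega}(1), this weight corresponds to an admissible word of least sum, which must be $\mu(\gamma)$. The claims follow from Proposition~\ref{p:omega}(2), since substituting $a_i=1-x_i$ changes the top-degree component only by a sign.
\end{proof}

This already recovers Chou's theorem, with a different description of his statistic.

\begin{cor}[cf.\ \cite{Chou}]\label{c:skew}
Let $z\in S_{2k}$ be a fixed-point-free involution, and let $m(e)$ be the smallest labels allowed by the skew case of Definition~\ref{d:adm}. Then \eqref{eq:chou} holds with
\[
\sraj(z)=k(k-1)-\sum_em(e).
\]
\end{cor}

\begin{proof}
Brion \cite{Bri} showed that $X_z^{\mathrm{SS}}$ has rational singularities. Hence $E_z^p$ is $\Omega_z$ for $p=\ell(z)$ and is zero otherwise. Also $\frac12|\code(z)|=k(k-1)-\sum_em(e)$. Now apply \eqref{eq:reg}, \eqref{eq:K}, Proposition~\ref{p:omega}, and Corollary~\ref{c:indeg}.
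\end{proof}

For example, the arcs of $(1,5)(2,3)(4,8)(6,7)$ have labels $2,2,0,0$, so $\sraj=8$.

\begin{rem}
In the skew case, let $J(y)$ be the set of fixed-point-free involutions below $y$. For $y>z$, the poset $\{x\in J(y):x>z\}$ has a maximum and is acyclic. The proof above thus gives the skew versions of Theorems~\ref{t:main} and~\ref{t:ext}.
\end{rem}

\section{Local cohomology}\label{s:lc}

By Theorems~\ref{t:DB} and~\ref{t:MuP},
\begin{equation}\label{eq:F0}
E_z^p=\omega_R\otimes F_0\cH^p_{X_z}(\cO_V).
\end{equation}
We prove Theorem~\ref{t:ext} by finding the composition factors of $\cH^p_{X_z}(\cO_V)$ on which $F_0$ is nonzero. We first reduce to $V^\circ$, then treat one orbit at a time, and finally assemble the orbits using Kempf's Cousin complex \cite{Kempf}.

\begin{lem}\label{l:det}
If a subquotient $\cN$ of the mixed Hodge module $\cM=\cH^p_{X_z}(\cO_V)$ is supported in $\{\Delta_n=0\}$, then $F_0\cN=0$.
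\end{lem}

\begin{proof}
The claim is clear if $z$ is the identity. Otherwise put $g=t^2-\Delta_n$. Since $g$ is monic in $t$, pullback to $V\times\mathbb A^1$ followed by local cohomology along $g$ is the exact functor
\[
\Phi(\cN)=\cN[t]_g/\cN[t]
\]
on mixed Hodge modules. Moreover, $\Phi(\cM)=\cH^{p+1}_{\widetilde X_z}(\cO)$.

Let $m\in F_0\cM$. Then $m$ comes from $\Ext^p_R(\CC[X_z],R)$, so $m/g$ comes from
\[
\Ext^{p+1}_{R[t]}(\CC[\widetilde X_z],R[t])=\Ext^p_R(\CC[X_z],R)\otimes_RR[t]/(g).
\]
By Proposition~\ref{p:DB} and Theorem~\ref{t:MuP}, $m/g\in F_0\Phi(\cM)$. By strictness, this property passes to submodules and quotients. Hence $m/g\in F_0\Phi(\cN)$ for every $m\in F_0\cN$.

The module $\Phi(\cN)$ is supported in $\{t=0\}$ and has $F_{-1}=0$, so $t$ annihilates $F_0\Phi(\cN)$. Thus $tm\in g\,\cN[t]$. As $g$ is monic of degree two, this forces $m=0$.
\end{proof}

Let $\cL_\gamma$ be the intersection cohomology Hodge module of $L_\gamma$ on $X_y$, Tate twisted to have weight $N+\ell(y)$. It is simple, and $F_{-1}\cL_\gamma=0$. Saito \cite{Sai91} proved the following for a projective, generically finite map from a smooth variety $Y$: the direct image of $\omega_Y$ is the lowest Hodge piece of the intersection cohomology module of the generic direct image local system. Taking isotypic parts gives
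\begin{equation}\label{eq:saito}
\omega_R\otimes F_0\cL_\gamma=\Omega_\gamma,\qquad F_0(\cL_\gamma(m))=0\quad\text{for }m>0.
\end{equation}

The next two results take place on $V^\circ=GL_n/\mathrm O_n$. Since $O_x$ is smooth and affine, local cohomology along $O_x$ is concentrated in degree $\ell(x)$. Write $\cM_x=\cH^{\ell(x)}_{O_x}(\cO_{V^\circ})$.

\begin{prop}\label{p:mult}
Every composition factor of $\cM_x$ has the form $\cL_\gamma(m)$ with $m\ge0$. The multiplicity of $\cL_\gamma$ is $1$ if $x\in J(\gamma)$, and is $0$ otherwise.
\end{prop}

The proof compares orbits of $\mathrm O_n$ with orbits of $GL_a\times GL_{n-a}$. This is an instance of Vogan duality \cite{Vog}. We verify the part that we need directly, in order to fix the signs.

\begin{proof}
\emph{Step 1: the Lusztig--Vogan module.}
Let $q$ be the class of $\QQ(-1)$. Let $[\delta]$ be the class of the extension by zero of $L_\delta$. Let $C_\gamma$ be the class of the intersection complex that restricts to $L_\gamma$ in degree zero. The stalks of this complex vanish in odd degrees and have Hodge type $(m,m)$ in degree $2m$; see \cite{LV}, and \cite{Virk} for the Hodge version. So the $[\delta]$ and the $C_\gamma$ are two bases of one free $\ZZ[q]$-module.

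Lusztig and Vogan \cite{LV} computed the action of the Hecke operators $T_i$ in both bases. We need their formulas only modulo $q$. Fix $i$. Call $\delta=(x,\epsilon')$ a \emph{descent} if $x(i)>x(i+1)$ and $(i,i+1)$ is not an arc. Write $\delta^0,\delta^{+-},\delta^{-+}$ for three signed involutions that agree away from $i,i+1$ and have there an arc, the signs $+-$, and the signs $-+$, respectively. Modulo $q$, the formulas are
\[
\begin{array}{c|c|c}
\delta& T_i[\delta]&(T_i+1)C_\delta\\ \hline
\text{descent}&[s_i\delta s_i]&C_{s_i\delta s_i}\\
\text{ascent}&-[\delta]&C_\delta\\
\text{equal signs}&-[\delta]&0\\
\delta^0&[\delta^0]+[\delta^{+-}]+[\delta^{-+}]&C_{\delta^{+-}}+C_{\delta^{-+}}\\
\delta^{+-}\text{ or }\delta^{-+}&-[\delta^0]-[\delta^{+-}]-[\delta^{-+}]&C_\delta
\end{array}
\]
In their terminology, the first two rows are complex roots and the fourth is noncompact imaginary of type II. The other two are real. Opposite signs mean that $L_\delta$ takes equal values at $i$ and $i+1$, which is the condition for it to extend across the orbit of $\delta^0$.

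\smallskip\noindent\emph{Step 2: a recurrence.}
Let $\psi_\gamma$ be the linear functional that extracts the coefficient of $C_\gamma$ modulo $q$. For $\gamma=(y,\epsilon)$ and $\delta=(x,\epsilon')$, put
\[
n_\gamma(\delta)=(-1)^{\ell(y)-\ell(x)}\psi_\gamma([\delta]).
\]
If $y$ is the identity, then $n_\gamma$ is the indicator function of $\{\gamma\}$.

Otherwise choose $i$ with $y(i)>y(i+1)$. Let $\gamma'=s_i\gamma s_i$ if $\gamma$ is a descent, and let $\gamma'=\gamma^{+-}$ if $\gamma=\gamma^0$. The last column of the table gives $\psi_{\gamma'}\circ(T_i+1)=\psi_{\gamma'}+\psi_\gamma$, so $\psi_\gamma=\psi_{\gamma'}\circ T_i$. The middle column then gives
\begin{equation}\label{eq:nrec}
n_\gamma(\delta)=
\begin{cases}
n_{\gamma'}(s_i\delta s_i)&\text{for a descent},\\
n_{\gamma'}(\delta)&\text{for an ascent or equal signs},\\
n_{\gamma'}(\delta^{+-})+n_{\gamma'}(\delta^{-+})-n_{\gamma'}(\delta^0)&\text{for }\delta\in\{\delta^0,\delta^{+-},\delta^{-+}\}.
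\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 3: solving the recurrence.}
Under the name \emph{clans}, signed involutions with $\sigma_n=2a-n$ also index the orbits $Q_\gamma$ of $GL_a\times GL_{n-a}$ on the flag variety. Wyser \cite{Wys} determined the closure order. In our notation, $Q_\delta\subseteq\overline{Q_\gamma}$ if and only if
\begin{equation}\label{eq:clan}
x\le y\quad\text{and}\quad|\sigma_j(\delta)-\sigma_j(\gamma)|\le r_{jj}(x)-r_{jj}(y)\quad\text{for all }j.
\end{equation}
(His statistics are $\gamma(j;\pm)=(r_{jj}(y)\pm\sigma_j(\gamma))/2$ and $\gamma(h;j)=h-r_{hj}(y)$.) Write $\delta\le\gamma$ for this relation.

Let $\pi_i$ be the $\mathbb P^1$-bundle that forgets the $i$th subspace of a flag. We use the standard description of weak order on clans \cite{RS,Wys}. It gives $\overline{Q_\gamma}=\pi_i^{-1}\pi_i(\overline{Q_{\gamma'}})$, and it says that each fiber of $\pi_i$ has one of three forms:
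\begin{itemize}
\item a point in an ascent orbit $Q_\delta$, with complement in $Q_{s_i\delta s_i}$;
\item a line inside one orbit with equal signs;
\item a point in each of $Q_{\delta^{+-}}$ and $Q_{\delta^{-+}}$, with complement in $Q_{\delta^0}$.
\end{itemize}
By \eqref{eq:clan}, $\delta^0\le\gamma'$ if and only if both $\delta^{+-}\le\gamma'$ and $\delta^{-+}\le\gamma'$. It follows that the indicator function of $\delta\le\gamma$ satisfies \eqref{eq:nrec}. It also has the correct values when $y$ is the identity. Hence it equals $n_\gamma(\delta)$.

For $\delta=\bar x$, the number $\sigma_j(\bar x)\in\{0,1\}$ has the parity of $r_{jj}(x)$, while $\sigma_j(\gamma)$ has the parity of $r_{jj}(y)$. So \eqref{eq:clan} is equivalent to $x\in J(\gamma)$.

Finally, $\cM_x$ is the dual of the extension by zero of $\QQ_{O_x}[\dim O_x]$, twisted by $(-N)$. This operation turns a term $q^mC_\gamma$ in the expansion of $[\bar x]$ into $(-1)^{\ell(y)-\ell(x)}[\cL_\gamma(m)]$. Both claims follow.
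\end{proof}

When $y$ covers $x$, local cohomology along $O_x\cup O_y$ gives a connecting map $\cM_x\to\cM_y$. We need to know that enough of these maps are surjective.

\begin{lem}\label{l:surj}
Every involution $y$ other than the identity covers an involution $x$ for which $\cM_x\to\cM_y$ is surjective.
\end{lem}

\begin{proof}
Choose an arc $(b,c)$ of $y$ with no arc nested inside it. Let $f$ be the first fixed point between $b$ and $c$, or let $f=c$ if there is none. Obtain $x<y$ by replacing the cycles of $y$ on $\{b,f,c\}$ with $(b,b)$ and $(f,c)$. No cycle of $x$ lies strictly between these two under $\prec$, so they are consecutive in some linear extension of $\prec$. Merge them into one block, and let every other cycle be a block by itself. Let $g$ be the product of the principal minors indexed by the initial unions $I$ of blocks.

We claim that each of these minors vanishes nowhere on $O_x$. Let $A\in O_x$, and let $(i,x(i))$ be an entry of the permutation matrix with no other entry to its northwest. The rank conditions show that the northwest $i\times x(i)$ corner of $A$ is nonzero only at $(i,x(i))$. We can clear that row and column by downward row operations and rightward column operations, delete them, and repeat. The entries $(i,x(i))$ with $i\in I$ are closed under moving northwest among the entries of $x$, so they can be used first. The minor is then a product of nonzero pivots, up to sign, which proves the claim.

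Each minor is therefore a $B$-eigenfunction on $X_x$. It follows that $W=X_x\cap\{g\ne0\}$ is the union of the orbits $O_{x'}$ such that $x'\ge x$ and $x'$ preserves every block. Such an $x'$ has at least as many arcs over each $i$ as $x$ does. Every arc of $x$ outside the merged block lies over some $i\notin[b,c)$, so $x'$ keeps all of these arcs. If $f<c$, then $x'$ also needs an arc over $c-1$ in the merged block. Hence $x'\in\{x,y\}$, and $W=O_x\cup O_y$.

The open subset $O_x$ of $W$ is affine, so $O_y$ has codimension one in $W$. Thus $y$ covers $x$. Since $W$ is closed in $\{g\ne0\}$, the cokernel of $\cM_x\to\cM_y$ embeds in
\[
\cH_W^{\ell(y)}(\cO)=\cH^{\ell(y)}_{X_x}(\cO)[g^{-1}].
\]
The sheaf $\cH^{\ell(y)}_{X_x}(\cO)$ vanishes along $O_x$, which is smooth of codimension $\ell(y)-1$. It vanishes at the generic point of $O_y$ by the Hartshorne--Lichtenbaum theorem, and so along all of $O_y$ by equivariance. Hence the cokernel is zero.
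\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Filter $V^\circ$ by the codimension of orbits. This gives a Cousin complex of mixed Hodge modules whose $p$th term is $\bigoplus_{\ell(x)=p}\cM_x$, and whose differential consists of the connecting maps of covers. The subcomplex indexed by $x\ge z$ has cohomology $\cH^p_{X_z}(\cO_V)|_{V^\circ}$.

Fix $\gamma=(y,\epsilon)$, and apply the exact functor $\operatorname{Hom}(\cL_\gamma,\operatorname{gr}^W_{N+\ell(y)}(-))$, which measures the multiplicity of $\cL_\gamma$. By Proposition~\ref{p:mult}, we obtain a complex of $\QQ$-vector spaces with basis $J(\gamma)$. Let $[x:x']$ be the coefficient of $x'$ in the differential of $x$. By Lemma~\ref{l:surj}, each $x'\in J(\gamma)$ other than the identity has some $[x:x']\ne0$.

View $J(\gamma)$ as a regular CW complex, with the identity as its empty cell. We rescale the basis, by induction on $\ell(x')$, so that the $[x:x']$ become the cellular incidence numbers. Since the differential squares to zero, $\sum_x[x:x']x$ is a reduced cycle of top dimension in the boundary sphere of $x'$. It is nonzero, so it is a nonzero multiple of the fundamental class. Rescaling $x'$ completes the inductive step. In particular, $[x:x']\neq0$ for every cover in $J(\gamma)$.

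If $z\notin J(\gamma)$, the subcomplex indexed by $x\ge z$ is zero. Otherwise the same rescaling argument applies to it, now with $z$ as the empty cell. It is therefore the augmented cellular cochain complex of $\{x\in J(\gamma):x>z\}$, with $z$ in degree $\ell(z)$. Hence $\cL_\gamma$ has multiplicity $b_d(z,\gamma)$ in $\cH^{\ell(z)+d}_{X_z}(\cO_V)$.

Every other composition factor is either $\cL_\gamma(m)$ with $m>0$, or is supported outside $V^\circ$. These factors have $F_0=0$, by \eqref{eq:saito} and Lemma~\ref{l:det}. Now apply $\omega_R\otimes F_0$ to a composition series. By \eqref{eq:F0} and \eqref{eq:saito}, this gives the required filtration. It is multigraded because the Lie algebra of the torus acts through differential operators.

The formula for $\GO_z$ follows from \eqref{eq:K} and Proposition~\ref{p:omega}(2), since
\[
\sum_d(-1)^{\ell(z)+d}b_d(z,\gamma)=(-1)^{\ell(y)}c(z,\gamma).
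\]
Finally, the depth is $N-\max\{p:E_z^p\ne0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:ext} and Corollary~\ref{c:indeg}, the initial degree of $E_z^{\ell(z)+d}$ is the minimum of $N-\oraj(\gamma)$ over all $\gamma$ with $b_d(z,\gamma)\ne0$. The regularity formula follows from \eqref{eq:reg}.

By Corollary~\ref{c:indeg} and Lemma~\ref{l:inj}, the top-degree components of the $\G_\gamma$ have distinct leading monomials. They therefore cannot cancel in $\sum_\gamma c(z,\gamma)\G_\gamma$, and the degree formula follows.
\end{proof}

\begin{exa}
Take $z$ and $\gamma$ from Example~\ref{e:2143}. The only nonzero multiplicities are $b_0(z,\bar z)=b_0(z,\gamma)=1$. So $\reg(X_z)=4-2=2$, and
\[
\GO_z=\G_{\bar z}-\G_\gamma=(1-a_1^2)(1-a_1^2a_2^2a_3^2).
\]
This agrees with the description of $X_z$ as the complete intersection $\Delta_1=\Delta_3=0$. Here $\oraj(z)-\ell(z)=1$, so the normality hypothesis in Theorem~\ref{t:normal} cannot be dropped.
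\end{exa}

\begin{exa}
Let $z=(1,3)(2,5)(4,6)$, so $\ell(z)=5$. Let $\gamma$ have the arcs $(1,5)(2,6)$ and the signs $-,+$ at $3,4$. The elements of $J(\gamma)$ above $z$ are $(1,5)(2,3)(4,6)$ and $(1,3)(2,6)(4,5)$, and they are incomparable. Thus $b_1(z,\gamma)=1$, and $X_z$ is not Cohen--Macaulay. We have $\mu(\gamma)=(1,0,1,0,2,1)$ and $\oraj(\gamma)=8$. So $\gamma$ contributes $8-1-5=2$ to the regularity formula, whereas $\bar z$ contributes $1$.
\end{exa}

\section{Normal symmetric matrix Schubert varieties}\label{s:normal}

It remains to prove Theorem~\ref{t:normal}. We deduce both of its assertions from the topological condition of being unibranch.

\begin{lem}\label{l:uni}
If $z$ has no two disjoint arcs, then $X_z\cap V^\circ$ is unibranch.
\end{lem}

\begin{proof}
It suffices to show that the resolution $[X_{y_k}]\to X_z$ from the proof of Proposition~\ref{p:DB} has connected fibers over $V^\circ$. Conjugating at an ascent creates no disjoint arcs. So it is enough to treat one map \eqref{eq:step}, where $y$ has no disjoint arcs.

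For $A\in V^\circ$, partition the line $P_i/B$ according to the orbit containing $g^{-1}\cdot A$. The parts are either a point and its complement, or a pair of points and its complement. In the second case the complement corresponds to an involution $x$ fixing $i$ and $i+1$, and the pair corresponds to $x'=xs_i$. So a disconnected fiber requires $x'\ge y^+$ and $x\not\ge y^+$.

The rank functions of $x$ and $x'$ differ only at $(i,i)$, and there by one. Hence $r_{ii}(y^+)=r_{ii}(x')$; call this number $\rho$. From $x'\ge y^+$ we get
\[
r_{i-1,i}(y^+)\ge r_{i-1,i}(x')=\rho,\qquad r_{i+1,i}(y^+)\ge r_{i+1,i}(x')=\rho+1.
\]
So in $y^+$, the position $i$ is an opener and $i+1$ is a closer. Then in $y$, the position $i$ is a closer and $i+1$ is an opener. This gives two disjoint arcs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:normal}]
Assume that $X_z\cap V^\circ$ is unibranch. This holds if $X_z$ is normal. By Lemma~\ref{l:uni}, it also holds if $z$ has no two disjoint arcs.

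On $V^\circ$, the natural map from the constant sheaf of $X_z$ to its intersection complex is then an isomorphism on cohomology in degree zero. By the description of stalks in the proof of Proposition~\ref{p:mult}, its cone is built from shifts of extensions by zero of sheaves $L_\delta(-m)$ with $m>0$. Dualizing gives a map
\[
\cL_{\bar z}[-\ell(z)]\longrightarrow R\Gamma_{X_z}(\cO_{V^\circ}),
\]
and all composition factors of the cohomology of its cone have the form $\cL_\gamma(m)$ with $m>0$.

By \eqref{eq:F0}, \eqref{eq:saito}, and Lemma~\ref{l:det}, the module $E_z^p$ is $\Omega_{\bar z}$ for $p=\ell(z)$ and is zero otherwise. So $X_z$ is Cohen--Macaulay. The trace map from $\Omega_{\bar z}$ to the canonical module $E_z^{\ell(z)}$ is a graded injection between modules with the same Hilbert series, and is therefore an isomorphism. By Kempf's criterion, $X_z$ has rational singularities, and in particular it is normal.

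The two formulas follow from \eqref{eq:reg}, \eqref{eq:K}, Proposition~\ref{p:omega}, and Corollary~\ref{c:indeg}. Finally, two disjoint arcs form the pattern $2143$, so a vexillary involution has no such pair.
\end{proof}

\end{document}
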